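\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ext}{\Omega^{ext}}

\title{Global uniqueness for a rigid scatterer in plane elastodynamics
with a single incident wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the determination of a rigid obstacle in two-dimensional time-harmonic
elasticity from the far-field pattern of one plane wave. For every material with
nonnegative Poisson ratio, we prove uniqueness in the class of $C^{1,1}$ obstacles
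that have no real-analytic boundary component. The size, the position and the
number of components of the obstacle, as well as the frequency, are arbitrary.
If analytic components are allowed, only finitely many obstacles share a given
far-field pattern, one of them is contained in all the others, and a connected
obstacle is determined by the far-field pattern and its area.

\smallskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification}
Primary 35R30. Secondary 74B05, 74J25, 35B60.

\smallskip
\noindent\textbf{Keywords} inverse scattering, linear elasticity, single
measurement, Schiffer's problem, nodal sets
\end{abstract}

\section{Introduction}\label{intro}

Let the plane be filled by a homogeneous isotropic elastic material with density
$\rho>0$ and Lam\'e constants $\lambda$ and $\mu$, where $\mu>0$ and
$\lambda+2\mu>0$. Displacements of frequency $\omega>0$ obey the Navier equation
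\begin{equation}\label{Navier}
\mu\Delta u+(\lambda+\mu)\nabla(\operatorname{div}u)+\rho\omega^2u=0 .
\end{equation}
Each solution has a longitudinal and a transversal part, whose wave numbers are
$\omega_p=\omega\sqrt{\rho/(\lambda+2\mu)}$ and $\omega_s=\omega\sqrt{\rho/\mu}$.

We illuminate a rigid obstacle $K$ by the plane wave
\begin{equation}\label{inc}
u^{inc}(x)=c_p\,d\,\rme^{\rmi\omega_pd\cdot x}
+c_s\,d^{\perp}\rme^{\rmi\omega_sd\cdot x},\qquad |c_p|^2+|c_s|^2=1,
\end{equation}
where $d$ and $d^\perp$ are orthonormal and $c_p,c_s\in\C$. Pure pressure waves
and pure shear waves are included. The total field $u=u^{inc}+u^{scat}$ solves
\eqref{Navier} outside $K$ and vanishes on $\partial K$. The scattered field is
outgoing, so that, with $\hat x=x/|x|$,
\begin{equation}\label{farfield}
u^{scat}(x)=\frac{\rme^{\rmi\omega_p|x|}}{|x|^{1/2}}U_p(\hat x)
+\frac{\rme^{\rmi\omega_s|x|}}{|x|^{1/2}}U_s(\hat x)+O(|x|^{-3/2})
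\qquad\text{as }|x|\to\infty .
\end{equation}
The pair $U=(U_p,U_s)$ is the far-field pattern, and the inverse problem is to
recover $K$ from it.

If $U$ is known for every direction $d$, then $K$ is determined \cite{HH}, and
one of the two parts of $U$ is already enough \cite{GS}. Whether a single
incident wave suffices is the elastic version of Schiffer's problem, for which we
refer to \cite{CK}. For general elastic obstacles it is open; see \cite{HRV} for
a recent account.

For obstacles of general shape, the available one-wave results are local. If two
different obstacles have the same far-field pattern, the total field is a
Dirichlet eigenfunction in some region between them, and this region cannot be
small compared with the wavelength. This argument was developed for sound-soft
obstacles in \cite{CS,SU,Gi} and carried over to plane elasticity in \cite{GM}.
Rondi, Sincich and Sini \cite{RSS} obtained the corresponding stability estimate,
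of $\log\log$ type and in any dimension. They assume that the two obstacles lie
in a known set which they fill up to a volume of the order of a power of the
wavelength.

In this paper we remove the closeness assumption in the plane. Suppose that
$\lambda\ge0$, or that $\lambda/\mu$ is transcendental. Our main result,
Theorem~\ref{mainthm}, says that two obstacles of class $C^{1,1}$ with the same
far-field pattern can differ in one way only: one of them has a component which
is bounded by a closed real-analytic curve, and this curve does not meet the other
obstacle. Consequently,
\begin{quote}
\emph{one plane wave determines a rigid obstacle in the class of $C^{1,1}$
obstacles none of whose boundary components is a real-analytic curve.}
\end{quote}
One point of non-analyticity on each component is enough. This is the case, for
instance, if each component has a flat piece or a jump of curvature.

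We also obtain results in which analytic boundaries are allowed. A connected
obstacle is determined by the far-field pattern together with its area, or with
one point of its boundary. In general, the obstacles that share a far-field
pattern form a finite family with a smallest member. For connected obstacles, the
estimate of \cite{RSS} holds whenever neither lies strictly inside the other.

The global results known so far concern special geometries. One group deals with
polygons and polyhedra. It begins with \cite{CY,AR} in acoustics. In elasticity,
rigid balls and convex polyhedra are treated in \cite{HKS}, the third and fourth
boundary conditions in \cite{EY}, rigid polygons in \cite{EH}, polygons with
mixed conditions and four measurements in \cite{DLW}, and traction-free polygons
in \cite{HRV}. At the other extreme, Honda, Nakamura and Sini \cite{HNS} proved,
for scalar equations, that one measurement determines an obstacle in the class of
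those whose boundary is \emph{nowhere} analytic. This is the closest result to
ours. It uses the fact that any exposed part of the boundary of a second obstacle
is a nodal set of the total field, and hence contains analytic pieces. That fact
gives no information about two obstacles which differ along analytic arcs, such as
two curves assembled from segments and circular arcs. We show that in plane
elasticity such arcs do not exist.

We do not solve the problem completely. We cannot exclude closed analytic nodal
curves for plane waves, although they do occur for other incident waves (see
Remark~\ref{sharp}). The method is also two-dimensional.

Section~\ref{prelsec} recalls the direct problem and states
Theorem~\ref{leading}, on the behaviour of solutions at a rigid boundary, which is
proved in the Appendix. The results are stated in Section~\ref{mainsec} and proved
in Section~\ref{proofsec}.

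The proof runs as follows. If the boundaries of two obstacles with the same
far-field pattern meet and then separate, the zeros of one of the total fields
accumulate at a boundary point. The real and imaginary parts of that field are two
linearly independent real solutions with these zeros. (Their independence was
used by Gintides \cite{Gi} to improve the local result in acoustics.) We prove
that there is room for at most one such solution. Indeed, every nontrivial real
solution begins, at a boundary point, with a homogeneous polynomial. If its degree
is $n$ and the zeros arrive at an angle $\theta$, then $0<\theta<\pi$ and
\begin{equation}\label{resonance}
|\kappa\sin n\theta|=n\sin\theta,\qquad
\kappa=\frac{\lambda+3\mu}{\lambda+\mu},
\end{equation}
and the polynomial is determined by $n$ and $\theta$ up to a real factor. This is
the classical characteristic equation of a clamped wedge \cite{Wil}. For
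$1<\kappa\le3$, that is, for $\lambda\ge0$, it has at most one integer solution
$n\ge1$, whatever the angle. The mechanism is peculiar to elasticity: for the
Laplacian, \eqref{resonance} is replaced by $\sin n\theta=0$, which has either no
solution or infinitely many. Solutions of \eqref{Navier} that vanish on
intersecting straight segments were studied in \cite{DLW}.

The delicate point is the existence of the leading polynomial. It amounts to
strong unique continuation at the boundary for the Lam\'e system, and the boundary
cannot be assumed analytic at the point in question. In the Appendix we reduce it
to a perturbed Cauchy--Riemann equation in a full disc.

\section{Preliminaries}\label{prelsec}

We identify $x=(x_1,x_2)$ with $z=x_1+\rmi x_2$ and write
$\partial=(\partial_1-\rmi\partial_2)/2$ and
$\dbar=(\partial_1+\rmi\partial_2)/2$. The open disc of radius $s$ about the
origin is $B_s$, and $B_s^{\pm}=B_s\cap\{\pm x_2>0\}$. The area of a set $E$ is
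$|E|$. Throughout we assume that $\lambda+\mu\neq0$ and we let $\kappa$ be as in
\eqref{resonance}. Since $(\lambda+3\mu)^2-(\lambda+\mu)^2=4\mu(\lambda+2\mu)$, we
have $|\kappa|>1$.

\begin{defin}
An \emph{obstacle} is a union of finitely many, and at least one, pairwise
disjoint closed Jordan domains with boundaries of class $C^{1,1}$. A Jordan curve
is \emph{analytic} if, near each of its points and up to a rotation, it is the
graph of a real-analytic function. A component of an obstacle is \emph{analytic}
if its boundary is.
\end{defin}

The complement $\Omega=\R^2\setminus K$ of an obstacle is connected. For a second
obstacle $K'$ we use the symbols $\Omega'$, $u'$ and $U'$, and we call $\ext$ the
unbounded component of $\Omega\cap\Omega'$.

\subsection{The direct scattering problem}

The total field is the solution to
\begin{equation}\label{direct}
\begin{cases}
u=u^{inc}+u^{scat}\text{ solves \eqref{Navier}}&\text{in }\Omega,\\
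u=0&\text{on }\partial K,\\
\lim_{r\to\infty}r^{1/2}(\partial_ru_j^{scat}-\rmi\omega_ju_j^{scat})=0
&\text{for }j=p,s,
\end{cases}
\end{equation}
where $r=|x|$, the limits are uniform in direction, and $u_p^{scat}$, $u_s^{scat}$
are the longitudinal and transversal parts of $u^{scat}$. The following facts are
classical; see \cite{Kup,BHSY,HH} and \cite[Section~2]{RSS}.

\begin{teo}\label{directteo}
Problem \eqref{direct} has exactly one solution which is $H^1$ on bounded subsets
of $\Omega$. It is real-analytic in $\Omega$, continuous in $\overline\Omega$, and
satisfies \eqref{farfield}. If $U=U'$, then $u=u'$ in $\ext$. An outgoing solution
in the whole plane is zero.
\end{teo}

\begin{lem}\label{indep}
Let $u_1,\dots,u_\ell$ be the total fields of $K$ for waves \eqref{inc} with
distinct directions $d_1,\dots,d_\ell$. Then they are linearly independent on every
nonempty open subset of $\Omega$. If no two directions are opposite, the same is
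true of the $2\ell$ real fields $\operatorname{Re}u_j$, $\operatorname{Im}u_j$.
\end{lem}

\begin{proof}
By analyticity, a linear relation on an open set holds in all of $\Omega$. By
\eqref{farfield}, the same combination of the incident waves, and of their
conjugates for the second statement, tends to zero at infinity. This combination
is a trigonometric polynomial with wave vectors $\omega_pd_j$, $\omega_sd_j$ and,
for the second statement, their opposites. These vectors are pairwise distinct.
Multiplying by each conjugate exponential and averaging over large discs, we see
that all the coefficients vanish.
\end{proof}

\subsection{Behaviour of solutions at a rigid boundary}

Equation \eqref{Navier} is invariant under rigid motions. Near a point of a
$C^{1,1}$ curve, and on either side of it, we may therefore work in
\begin{equation}\label{box}
Q=\{|x_1|<r,\ h(x_1)<x_2<h(x_1)+r\},\qquad
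\Sigma=\{|x_1|<r,\ x_2=h(x_1)\},
\end{equation}
where $h\in C^{1,1}(\R)$ and $h(0)=h'(0)=0$. To a \emph{real} solution
$w=(w^1,w^2)$ we associate the function $W=w^1+\rmi w^2$. For $n\ge1$ and
$a\in\C$ we set
\begin{equation}\label{poly}
P_{n,a}(z)=\kappa a\,(z^n-\bar z^{\,n})-n\bar a\,(z-\bar z)\,\bar z^{\,n-1}.
\end{equation}
These are the homogeneous static displacements that vanish on the real axis,
written in the form of Kolosov and Muskhelishvili \cite{Mus}. They depend
real-linearly on $a$, and
\begin{align}
P_{n,a}(\rme^{\rmi\theta})&=2\rmi\left(\kappa a\sin n\theta
-n\bar a\,\rme^{-\rmi(n-1)\theta}\sin\theta\right),\label{ray}\\
\partial_2P_{n,a}(\pm1)&=2\rmi n(\pm1)^{n-1}(\kappa a-\bar a)\neq0
\qquad\text{if }a\ne0 .\label{normal}
\end{align}

\begin{teo}\label{leading}
Let $w\in H^1(Q,\R^2)$ solve \eqref{Navier} in $Q$ and vanish on $\Sigma$. Then
$w\in C^1(Q\cup\Sigma)$. If $w\not\equiv0$, there are an integer $n\ge1$ and
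$a\in\C\setminus\{0\}$ such that, as $z\to0$ in $Q\cup\Sigma$,
\begin{equation}\label{expansion}
W=P_{n,a}+o(|z|^n),\qquad \nabla W=\nabla P_{n,a}+o(|z|^{n-1}).
\end{equation}
\end{teo}

We call $n$ the \emph{order} of $w$. The proof is given in the Appendix.

\begin{cor}\label{analytic}
If a $C^{1,1}$ Jordan curve lies in a domain where $w\not\equiv0$ is a real
solution to \eqref{Navier}, and $w$ vanishes on the curve, then the curve is
analytic.
\end{cor}

\begin{proof}
We use the coordinates \eqref{box} at a point of the curve. As $W$ is
real-analytic near $0$, its Taylor series begins with the polynomial $P_{n,a}$ of
\eqref{expansion}. Hence $W(x_1+\rmi x_1t)=x_1^nH(x_1,t)$, with $H$ real-analytic
near $(0,0)$ and $H(0,t)=P_{n,a}(1+\rmi t)$. We have $H(0,0)=0$ and, by
\eqref{normal}, $\partial_tH(0,0)\ne0$. Apply the implicit function theorem to
whichever of $\operatorname{Re}H$, $\operatorname{Im}H$ has a nonzero
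$t$-derivative. Its zeros near $(0,0)$ form an analytic graph $t=t(x_1)$. Since
$H(x_1,h(x_1)/x_1)=0$ and $h(x_1)/x_1\to0$, we get $h(x_1)=x_1t(x_1)$ for small
$x_1$.
\end{proof}

\section{The main result}\label{mainsec}

We fix $\rho>0$, $\omega>0$, one incident wave \eqref{inc}, and Lam\'e constants
with $\mu>0$ and $\lambda+2\mu>0$ such that
\begin{equation}\label{hyp}
\lambda\ge0\qquad\text{or}\qquad \lambda/\mu\ \text{is transcendental}.
\end{equation}
The first alternative covers all materials with nonnegative Poisson ratio. The
second covers all but countably many of the remaining values of $\lambda/\mu$.

\begin{teo}\label{mainthm}
Let $K$ and $K'$ be obstacles with $U=U'$. Then each connected component of
$K\cup K'$ is of one of the following kinds:
\begin{enumerate}
\item[\textnormal{(i)}] a component of both $K$ and $K'$;
\item[\textnormal{(ii)}] an analytic component of $K'$ whose boundary does not
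meet $K$;
\item[\textnormal{(iii)}] an analytic component of $K$ whose boundary does not
meet $K'$.
\end{enumerate}
In particular, if neither obstacle has an analytic component, then $K=K'$.
\end{teo}

In the next three corollaries analytic components are allowed.

\begin{cor}\label{connected}
Let $K$ and $K'$ be distinct connected obstacles with $U=U'$. Then one of them is
contained in the interior of the other, and the larger one is analytic. Hence a
connected obstacle is determined, among connected obstacles, by its far-field
pattern together with its area or with one point of its boundary.
\end{cor}

\begin{cor}\label{finite}
Let $\mathcal F(K)$ be the family of all obstacles with the same far-field pattern
as $K$. Then $\mathcal F(K)$ is finite, and one of its members is contained in all
the others. Moreover, there is a finite set of directions, depending on $K$ and on
the first wave, such that for every $d'$ outside this set the two waves
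\eqref{inc} with directions $d$ and $d'$ determine $K$ among all obstacles.
\end{cor}

As in \cite{RSS}, an obstacle is of class $C^{2,\alpha}$ with constants $r$ and
$L$ if, in the disc of radius $r$ about each boundary point and up to a rigid
motion, it is the subgraph of a function with $C^{2,\alpha}$ norm at most $L$. We
denote the Hausdorff distance by $d_H$.

\begin{cor}\label{stability}
Let $\lambda\ge0$, let $r,L,R>0$ and let $0<\alpha<1$. There are positive
constants $\varepsilon_0<\rme^{-\rme}$, $C$ and $\beta$, depending only on these
numbers and on $\mu,\rho,\omega$, with the following property. Let
$K,K'\subset B_R$ be connected obstacles of class $C^{2,\alpha}$ with constants
$r$ and $L$, neither of which is contained in the interior of the other. If
$\|U-U'\|_{L^2(\mathbb S^1)}\le\varepsilon$, where
$0<\varepsilon\le\varepsilon_0$, then
\begin{equation}\label{loglog}
d_H(K,K')\le C\left(\log\log(1/\varepsilon)\right)^{-\beta}.
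\end{equation}
\end{cor}

The threshold $\varepsilon_0$ is obtained by compactness and is not explicit.

\begin{oss}\label{morewaves}
Condition \eqref{hyp} can be traded for a fixed number of measurements. For any
Lam\'e constants with $\lambda+\mu\ne0$, the conclusion of Theorem~\ref{mainthm}
holds if the far-field patterns agree for $\ell$ waves with pairwise non-parallel
directions, where $2\ell>1+|\kappa|$. This number does not depend on the frequency
or on the obstacles.
\end{oss}

\begin{oss}\label{sharp}
Theorem~\ref{mainthm} holds, with the same proof, for any entire incident wave
such that neither total field is a constant multiple of a real field. In this
generality alternatives (ii) and (iii) do occur. Take a Dirichlet eigenfunction
$u$ of the Lam\'e operator, of angular order $1$, in an annulus centred at the
origin, and let $\rho\omega^2$ be its eigenvalue. Its divergence and curl have the
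form $(AJ_1+BH_1^{(1)})(\omega_j|x|)\,\rme^{\rmi\theta}$, with $j=p$ and $j=s$
respectively. So $u$ extends to $\R^2\setminus\{0\}$ as the sum of an entire
solution and an outgoing one. With the entire part as incident wave, the two discs
that define the annulus have the same far-field pattern. The fields $u$ and
$\bar u$ are independent, because their angular orders are $1$ and $-1$.
\end{oss}

\section{Proof of Theorem~\ref{mainthm}}\label{proofsec}

For $0<\theta<\pi$, let $\mathcal N(\theta)$ be the set of integers $n\ge1$ that
satisfy \eqref{resonance}. We begin by counting them.

\begin{lem}\label{count}
The set $\mathcal N(\theta)$ has at most $1+|\kappa|$ elements. If \eqref{hyp}
holds, it has at most one.
\end{lem}

\begin{proof}
Since $\mathcal N(\theta)=\mathcal N(\pi-\theta)$, we may take
$0<\theta\le\pi/2$, so that $\sin\theta\ge2\theta/\pi$. Write $t=n\theta$. If
$n\in\mathcal N(\theta)$, then
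\[
|\sin t|=\frac{\sin\theta}{|\kappa|\theta}\,t ,
\]
and so $t\le|\kappa|\pi/2$. This equation has at most one root in $(0,\pi]$, where
$(\sin t)/t$ is strictly decreasing. By strict concavity it has at most two roots
in each interval $(j\pi,(j+1)\pi]$ with $j\geq1$, and only the intervals with
$j<|\kappa|/2$ can contain one. The first statement follows.

Let $\lambda\ge0$. Then $1<\kappa\le3$, so each $n\in\mathcal N(\theta)$ satisfies
\begin{equation}\label{third}
n\sin\theta\le3|\sin t| .
\end{equation}
Suppose that $t>\pi$, which forces $n\ge3$. If $t<3\pi/2$, then
$n\sin(t/n)\ge3\sin(t/3)$, while
\[
|\sin t|=\left(4\sin^2(t/3)-3\right)\sin(t/3)<\sin(t/3).
\]
This contradicts \eqref{third}. If $t\ge3\pi/2$, then
$n\sin\theta\ge2t/\pi\ge3$, so \eqref{third} forces $\theta=\pi/2$ and $n=3$. For
this angle neither $1$ nor $2$ belongs to $\mathcal N(\theta)$, and thus
$\mathcal N(\theta)=\{3\}$. In every other case all the elements of
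$\mathcal N(\theta)$ satisfy $t\le\pi$, and there is at most one of them.

Finally, $\sin n\theta/\sin\theta=S_n(\cos\theta)$, where $S_n$ is a polynomial of
degree $n-1$ with integer coefficients. If $n\ne m$ both belong to
$\mathcal N(\theta)$, then $\cos\theta$ is a root of the nonzero polynomial
$m^2S_n^2-n^2S_m^2$. Hence $\cos\theta$ is algebraic, and so are
$|\kappa|=n/|S_n(\cos\theta)|$ and $\lambda/\mu$.
\end{proof}

Some restriction on the material is needed for the second statement. If
$\lambda=-\mu/3$ and $\cos\theta=1/4$, then $2$ and $3$ both belong to
$\mathcal N(\theta)$.

The next lemma is the heart of the proof.

\begin{lem}\label{crucial}
Let $Q$ and $\Sigma$ be as in \eqref{box}, and let $z_j\in Q$ tend to $0$. Let
$\mathcal V$ be the real vector space of all solutions $w\in H^1(Q,\R^2)$ to
\eqref{Navier} that vanish on $\Sigma$ and at every $z_j$. Then
$\dim\mathcal V\le1+|\kappa|$. If \eqref{hyp} holds, then $\dim\mathcal V\le1$.
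\end{lem}

\begin{proof}
Passing to a subsequence can only enlarge $\mathcal V$, so we may assume that
$z_j/|z_j|\to\rme^{\rmi\theta}$ with $0\le\theta\le\pi$. Let
$w\in\mathcal V\setminus\{0\}$, and let $P_{n,a}$ be its leading term, given by
Theorem~\ref{leading}.

Suppose first that $\theta=0$ or $\theta=\pi$. The function $W$ vanishes at both
ends of the vertical segment that joins $z_j$ to $\Sigma$. Hence $\partial_2W$ has
mean value zero on this segment. On the same segment $z/|z_j|$ tends uniformly to
$\rme^{\rmi\theta}=\pm1$. By \eqref{expansion}, $|z_j|^{1-n}\partial_2W$ tends
there uniformly to $\partial_2P_{n,a}(\pm1)$. This limit must be zero, which
contradicts \eqref{normal}. So $\mathcal V=\{0\}$ in this case.

Suppose now that $0<\theta<\pi$. Dividing $W(z_j)=0$ by $|z_j|^n$, we obtain
$P_{n,a}(\rme^{\rmi\theta})=0$. By \eqref{ray},
\[
n\in\mathcal N(\theta)\qquad\text{and}\qquad
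\frac{a}{\bar a}=\frac{n\sin\theta}{\kappa\sin n\theta}\,
\rme^{-\rmi(n-1)\theta}.
\]
Thus $a$ lies on a real line that depends only on $n$ and $\theta$.

Let $\mathcal V_n$ be the subspace of $\mathcal V$ made up of zero and of the
elements of order at least $n$. The coefficient of the term of degree $n$ is a
real-linear map on $\mathcal V_n$ with kernel $\mathcal V_{n+1}$. By what we have
just shown, $\mathcal V_n/\mathcal V_{n+1}$ has dimension at most one if
$n\in\mathcal N(\theta)$, and is trivial otherwise. Every nonzero element of
$\mathcal V$ has its order in the finite set $\mathcal N(\theta)$, so
$\mathcal V_n=\{0\}$ for large $n$. Therefore $\dim\mathcal V$ is at most the
number of elements of $\mathcal N(\theta)$, and Lemma~\ref{count} applies.
\end{proof}

\begin{cor}\label{zeros}
Assume \eqref{hyp}. Let $u$ be the total field of an obstacle $K$ and let
$Z=\{x\in\Omega:\ u(x)=0\}$. Then $Z$ is closed in $\R^2$; that is, the zeros of
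$u$ in $\Omega$ do not accumulate at $\partial K$. Moreover, $Z$ contains only
finitely many Jordan curves of class $C^{1,1}$, and each of them is analytic.
\end{cor}

\begin{proof}
Suppose that points of $Z$ converge to a point of $\partial K$. In coordinates
\eqref{box} at that point, $\operatorname{Re}u$ and $\operatorname{Im}u$ belong to
the space $\mathcal V$ of Lemma~\ref{crucial}. By Lemma~\ref{indep} they are
linearly independent, which is a contradiction. Hence $Z$ is closed.

Let $\Gamma\subset Z$ be a $C^{1,1}$ Jordan curve. It is analytic by
Corollary~\ref{analytic}. The same argument, applied on each side of $\Gamma$,
shows that $Z\setminus\Gamma$ does not accumulate at $\Gamma$. So $\Gamma$ is a
connected component of $Z$. Now $Z$ is compact, because $|u|\to1$ at infinity, and
it is the zero set of the real-analytic function $|u|^2$. The family of components
of such a set is locally finite \cite[Section~2]{BM}, and hence finite.
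\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{mainthm}}]
By Theorem~\ref{directteo}, $u=u'$ in $\ext$. We first describe $\partial\ext$,
which is contained in $\partial K\cup\partial K'$.

Let $\Gamma$ be a component of $\partial K'$ and put
$\Gamma_*=(\Gamma\cap\partial\ext)\setminus K$. At the points of $\Gamma_*$ we
have $u=u'=0$ by continuity. Therefore $\Gamma_*=\Gamma\cap\partial\ext\cap Z$,
and this set is closed by Corollary~\ref{zeros}.

The set $\Gamma_*$ is also open in $\Gamma$. Indeed, a point of $\Gamma_*$ has an
open neighbourhood $N$, disjoint from $K$, such that $N\setminus K'$ is connected.
This connected set lies in $\Omega\cap\Omega'$ and meets $\ext$, so it is
contained in $\ext$. It follows that $N\cap\Gamma\subset\Gamma_*$.

Hence $\Gamma_*$ is either empty or equal to $\Gamma$. In the second case $\Gamma$
does not meet $K$ and lies in $Z$, so it is analytic. The same reasoning applies
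with $K$ and $K'$ interchanged. Thus $\partial\ext$ is the union of
\[
S=\partial\ext\cap\partial K\cap\partial K'
\]
and of a compact set $S_1$ disjoint from $K\cap K'$. The set $S_1$ consists of
analytic components of $\partial K'$ that do not meet $K$ and of analytic
components of $\partial K$ that do not meet $K'$.

Let $x\in S$. Choose an open neighbourhood $N$ of $x$, disjoint from $S_1$, such
that $N\setminus K$ is connected. Then $N\setminus K$ meets $\ext$ but not
$\partial\ext$, so it is contained in $\ext$. Hence
$N\cap\partial K\subset\partial\ext\setminus S_1=S$. This shows that the compact
set $S$ is open in $\partial K$. Likewise it is open in $\partial K'$. So $S$ is a
union of Jordan curves, each of which is a component of both $\partial K$ and
$\partial K'$.

We have shown that $\partial\ext$ consists of finitely many disjoint Jordan curves,
and that the closed domains $J_1,\dots,J_m$ which they bound are of the kinds (i),
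(ii) or (iii). These domains do not meet $\ext$. None of them lies inside another,
since their boundaries are adherent to $\ext$, and so they are pairwise disjoint.
The complement of their union is connected, contains $\ext$ and does not meet
$\partial\ext$. It therefore equals $\ext$, and
\begin{equation}\label{union}
K\cup K'=J_1\cup\dots\cup J_m,\qquad \Omega\cap\Omega'=\ext .
\end{equation}
This proves the first assertion. If there are no analytic components, every $J_i$
is of kind (i), and $K=K'$.
\end{proof}

For Remark~\ref{morewaves}, let $Z$ be the set of common zeros of the $\ell$ total
fields. By Lemma~\ref{indep} they provide $2\ell>1+|\kappa|$ independent real
solutions. The first bound in Lemma~\ref{crucial} then shows that $Z$ is closed,
and the rest of the proof is unchanged.

It remains to prove the corollaries.

\begin{lem}\label{intersection}
If $K$ and $K'$ are obstacles with $U=U'$, then $K\cap K'$ is an obstacle with the
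same far-field pattern.
\end{lem}

\begin{proof}
By \eqref{union}, $u$ and $u'$ agree on all of $\Omega\cap\Omega'$. They therefore
define a solution $\tilde u$ to \eqref{Navier} in
$\Omega\cup\Omega'=\R^2\setminus(K\cap K')$, and $\tilde u-u^{inc}$ is outgoing.
If $K\cap K'$ were empty, we would get $\tilde u=u^{inc}$. This is impossible,
because $u$ vanishes on $\partial K$ while $|u^{inc}|=1$.

In a domain $J_i$ of kind (i) or (ii), $K\cap K'$ coincides with $K$, and
$\tilde u=u$ near $J_i$. In a domain of kind (iii) the same holds with $K'$ and
$u'$. So $K\cap K'$ is an obstacle and $\tilde u$ is its total field.
\end{proof}

\begin{proof}[Proof of Corollary~\textnormal{\ref{connected}}]
By Lemma~\ref{intersection} the two obstacles meet, so $K\cup K'$ is connected.
As $K\ne K'$, it is of kind (ii) or (iii), which is the first assertion. Two
obstacles in this position have different areas and disjoint boundaries.
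\end{proof}

\begin{proof}[Proof of Corollary~\textnormal{\ref{finite}}]
Let $K_1\ne K_2$ belong to $\mathcal F(K)$. Up to interchanging them, there is a
component $J$ of $K_1\cup K_2$ which is a component of $K_2$ and whose boundary
does not meet $K_1$. Let $A$ be the interior of $J$ minus $K_1$. It is a nonempty
bounded open set of class $C^{1,1}$. The total field $u_1$ of $K_1$ vanishes on
$\partial A$ and is not identically zero in $A$. By integration by parts and the
Poincar\'e inequality,
\[
\min\{\mu,\lambda+2\mu\}\int_A|\nabla u_1|^2\le\rho\omega^2\int_A|u_1|^2
\le C\rho\omega^2|A|\int_A|\nabla u_1|^2,
\]
with $C$ an absolute constant. Hence $|A|\ge c_0$, where $c_0>0$ depends only on
the coefficients. In particular, $K_1\subsetneq K_2$ implies
$|K_2|\ge|K_1|+c_0$.

Choose $K_0\in\mathcal F(K)$ whose area exceeds the infimum over $\mathcal F(K)$
by less than $c_0$. For $K'\in\mathcal F(K)$ we have $K_0\cap K'\in\mathcal F(K)$
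by Lemma~\ref{intersection}, and so $K_0\cap K'=K_0$. Thus $K_0$ is contained in
every member of $\mathcal F(K)$. By Theorem~\ref{mainthm}, each component of
$\partial K'$ is a component of $\partial K_0$ or a Jordan curve in the zero set
of the total field of $K_0$. By Corollary~\ref{zeros} there are finitely many such
curves, so $\mathcal F(K)$ is finite.

Finally, let $K_1$, $K_2$ and $A$ be as above. Suppose that $K_1$ and $K_2$ also
have the same far-field pattern for the direction $d'$. By
Theorem~\ref{directteo}, the corresponding total field of $K_1$ vanishes on
$\partial A$. It is thus a Dirichlet eigenfunction of the Lam\'e operator in $A$
with eigenvalue $\rho\omega^2$. The eigenspace has finite dimension, so
Lemma~\ref{indep} shows that this happens for finitely many $d'$ only. We take the
union of these finite sets over all pairs in $\mathcal F(K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\textnormal{\ref{stability}}]
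We use two results of \cite{RSS}, both for obstacles in $B_R$ of class
$C^{2,\alpha}$ with constants $r$ and $L$. By their Theorem~2.4, the total fields
are bounded in $C^2(\overline\Omega)$, uniformly in the obstacle and in the wave
\eqref{inc}. By their Theorem~3.1, there is $H_0>0$, depending only on the
coefficients, such that \eqref{loglog} holds for small $\varepsilon$, with uniform
constants, under the following condition. The obstacles $K$ and $K'$ lie in an
open set $D^+$ which is Lipschitz with constants $r$ and $L$, whose closure is
contained in $B_R$ and has connected complement, and which satisfies
$|D^+\setminus(K\cap K')|\le H_0$.

Suppose that $d_H(K,K')\le\delta$, and let
$D^+=\{x:\ \operatorname{dist}(x,K)<2\delta\}$. For small $\delta$ this is a
Jordan domain in $B_{R+1}$ with uniform Lipschitz constants, and it contains $K$
and $K'$. Moreover,
\[
|D^+\setminus(K\cap K')|\le|D^+\setminus K|+|K\setminus K'|\le C\delta .
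\]
We fix $\delta$ so small that $C\delta\le H_0$. After adjusting $r$, $L$ and $R$,
it only remains to show that $d_H(K,K')\le\delta$ whenever $\|U-U'\|_{L^2}$ is
small enough.

Otherwise there are admissible pairs $K_j,K_j'$ and waves \eqref{inc} such that
$\|U_j-U_j'\|_{L^2}\to0$ and $d_H(K_j,K'_j)>\delta$. Along a subsequence the waves
converge, and the boundaries converge in $C^2$ to those of two connected obstacles
$K\ne K'$. Neither of these lies in the interior of the other, since the same
would then hold for $K_j$ and $K_j'$ for large $j$.

By the uniform $C^2$ bound, a subsequence of the total fields $u_j$ converges,
locally in $C^1(\Omega)$, to a solution of \eqref{Navier} that vanishes on
$\partial K$. We pass to the limit in Green's representation formula for
$u_j^{scat}$ outside $B_{R+1}$. It follows that the limit solves \eqref{direct}
and that $U_j\to U$. In the same way $U_j'\to U'$. Hence $U=U'$, which contradicts
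Corollary~\ref{connected}.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{leading}}

We follow the classical scheme of Carleman \cite{Car} and of Hartman and Wintner
\cite{HW}, in which a decay estimate is improved by one power at a time. The idea
of combining a conformal change of variables with a reflection appears, for the
plate equation, in \cite{ARV}.

We shall use the boundary Schauder estimate for strongly elliptic systems, see
\cite{ADN} and \cite[Chapter~5]{GiaM}, in the following form. An $H^1$ solution to
\eqref{Navier} in $B_3\cap\{x_2>h(x_1)\}$ that vanishes on the graph is of class
$C^{1,1/2}$ in the closure of $B_{5/2}\cap\{x_2>h(x_1)\}$. Its norm there is
controlled by its $L^2$ norm, uniformly for bounded frequencies and for $h$ bounded
in $C^{1,1}$. After a dilation this gives $w\in C^1(Q\cup\Sigma)$ and, reducing
$r$, we may assume that $W\in C^{1,1/2}(\overline Q)$.

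Below, $C$ and $c$ denote positive constants. They may depend on $w$, $h$ and the
coefficients, but not on the parameters $t$, $T$, $\sigma$ and $s$.

\medskip\noindent\textbf{Step I: a Cauchy--Riemann equation in a full disc.}
We have $2\partial W=\operatorname{div}w+\rmi\operatorname{curl}w$, and the
gradient of a real function $\phi$ corresponds to $2\dbar\phi$. Hence
\eqref{Navier} reads
\[
2(\lambda+\mu)\,\dbar\left(\kappa\,\partial W+\overline{\partial W}\right)
+\rho\omega^2W=0 .
\]
Setting $q=(\kappa\,\partial W+\overline{\partial W})/(\kappa^2-1)$, we obtain
\begin{equation}\label{system}
\dbar\,\overline W=\kappa\bar q-q,\qquad \dbar q=-\tau W,\qquad
\tau=\frac{\rho\omega^2}{2(\lambda+\mu)(\kappa^2-1)} .
\end{equation}
The real and imaginary parts of $q$ are multiples of $\operatorname{div}w$ and
$\operatorname{curl}w$. They are therefore bounded solutions to Helmholtz
equations. By interior estimates,
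$|\nabla q(z)|\le C/\operatorname{dist}(z,\Sigma)$ near the origin.

We define
\[
\delta=\bar z-z+2\rmi h(x_1)=-2\rmi\,(x_2-h(x_1)),\qquad
\chi=\overline W+\delta q .
\]
Near the origin, $\chi$ is $C^1$ in $Q$, has a bounded gradient, and vanishes on
$\Sigma$. Since $\dbar\delta=1+\rmi h'(x_1)$, \eqref{system} gives
\begin{equation}\label{chi}
\dbar\chi=\kappa\bar q+\eta,\qquad \eta=\rmi h'(x_1)\,q-\tau\delta W,\qquad
|\eta|\le C|z|\,(|q|+|W|).
\end{equation}

Take a $C^{1,1}$ Jordan domain in $Q$ that coincides with $Q$ near the origin. We
apply to it the Riemann mapping theorem and the Kellogg--Warschawski theorem
\cite[Theorems~3.5 and~3.6]{Pom}. For some small $r_1>0$, this gives a conformal
map $z=f(\zeta)$ of $B^+=B^+_{r_1}$ into $Q$ with the following properties. It
extends to a $C^{1,1/2}$ diffeomorphism of $\overline{B^+}$ onto a neighbourhood
of $0$ in $\overline Q$, it maps the diameter into $\Sigma$, and $f(0)=0$,
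$f'(0)=1$. In $B^+$ we put
\[
X=\chi\circ f,\qquad g=\kappa f'\,(q\circ f),\qquad
E=\overline{f'}\,(\eta\circ f),\qquad
F=-\kappa\tau|f'|^2\,(\overline W\circ f).
\]
With derivatives now taken in $\zeta$, \eqref{system} and \eqref{chi} become
\begin{equation}\label{pulled}
\dbar X=\bar g+E,\qquad \partial\bar g=F\qquad\text{in }B^+,
\end{equation}
and $X=0$ on the diameter.

For $\zeta\in B^-=B^-_{r_1}$ we set $E(\zeta)=0$ and $F(\zeta)=-F(\bar\zeta)$, and
we define
\[
v(\zeta)=\partial X(\zeta)\quad\text{in }B^+,\qquad
v(\zeta)=-\overline{g(\bar\zeta)}\quad\text{in }B^- .
\]
The functions $v$, $E$ and $F$ are bounded, and continuous off the real axis. We
claim that, in the sense of distributions,
\begin{equation}\label{CR}
\dbar v=F+\partial E\qquad\text{in }B_{r_1}.
\end{equation}
Let $\phi\in C_0^\infty(B_{r_1})$ and $\check\phi(\zeta)=\phi(\bar\zeta)$. Since
$X$ vanishes on the diameter, two integrations by parts give
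\[
\int_{B^+}v\,\dbar\phi=\int_{B^+}\dbar X\,\partial\phi
=\int_{B^+}(\bar g+E)\,\partial\phi .
\]
By reflection, $\int_{B^-}v\,\dbar\phi=-\int_{B^+}\bar g\,\partial\check\phi$. As
$\phi-\check\phi\in H^1_0(B^+)$, adding these identities and using \eqref{pulled}
yields
\[
\int_{B_{r_1}}v\,\dbar\phi=-\int_{B^+}F(\phi-\check\phi)+\int_{B^+}E\,\partial\phi
=-\int_{B_{r_1}}F\phi+\int_{B_{r_1}}E\,\partial\phi ,
\]
which is \eqref{CR}.

Write $\zeta=\rme^{t+\rmi\theta}$ and
\[
[\phi](t)=\left(\frac1{2\pi}\int_{-\pi}^{\pi}
|\phi(\rme^{t+\rmi\theta})|^2\,d\theta\right)^{1/2},
\]
where functions defined only in $B^+$ are extended by zero. The definition of $v$
in $B^-$ gives $[q\circ f]\le C[g]\le C[v]$. By \eqref{pulled} we then have
$[\nabla X]\le C([v]+[E])$. Since $X$ vanishes at both ends of each half circle,
$[X]\le\rme^t[\nabla X]$. From $\overline W=\chi-\delta q$ and \eqref{chi} we
deduce
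\[
[W\circ f]\le C\rme^t([v]+[E]),\qquad [E]\le C\rme^t([v]+[W\circ f]).
\]
Consequently there is $T_0<0$ such that
\begin{equation}\label{closed}
[E]+[F]+[W\circ f]\le C\rme^t[v],\qquad [q\circ f]\le C[v]
\qquad\text{for }t\le T_0 .
\end{equation}

\medskip\noindent\textbf{Step II: a weighted estimate.}
For $\sigma\in\R$ and $T\le T_0$ let
\[
\|\phi\|_{\sigma,T}=\left(\int_{-\infty}^T\rme^{-2\sigma t}[\phi](t)^2\,dt
\right)^{1/2}.
\]
Let $m\ge0$ be an integer, let $\sigma=m+1/2$, and suppose that
$\|v\|_{\sigma-1,T_0}<\infty$. We claim that there is $b\in\C$ such that
\begin{equation}\label{weighted}
\|v-b\,\zeta^m\|_{\sigma,T}\le
C_1\left(\rme^{-\sigma T}+\sigma\|v\|_{\sigma-1,T}\right)
\qquad\text{for all }T\le T_0,
\end{equation}
where $C_1$ depends neither on $m$ nor on $T$.

Let $v_k(t)$, $E_k(t)$ and $F_k(t)$, $k\in\mathbb Z$, be the Fourier coefficients
in $\theta$. They are continuous in $t$. In polar coordinates \eqref{CR} reads
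\[
(\partial_t+\rmi\partial_\theta)v=2\rme^{t-\rmi\theta}F
+\rme^{-2\rmi\theta}(\partial_t-\rmi\partial_\theta)E .
\]
So the functions $y_k=v_k-E_{k+2}$ satisfy
\[
y_k'-ky_k=R_k,\qquad R_k=2\rme^tF_{k+1}+(2k+2)E_{k+2}.
\]
By \eqref{closed},
\begin{equation}\label{data}
\|E\|_{\sigma,T}+\|F\|_{\sigma,T}\le C\|v\|_{\sigma-1,T}<\infty .
\end{equation}
We solve these equations as follows:
\begin{align*}
y_k(t)&=\rme^{k(t-T)}y_k(T)-\int_t^T\rme^{k(t-t')}R_k(t')\,dt'
&&\text{if }k>\sigma,\\
y_k(t)&=b_k\rme^{kt}+\int_{-\infty}^t\rme^{k(t-t')}R_k(t')\,dt'
&&\text{if }k<\sigma,
\end{align*}
where the constants $b_k$ do not depend on $T$.

Consider the space $L^2((-\infty,T),\rme^{-2\sigma t}dt)$. By Young's inequality,
the norm of each integral term in this space is at most that of $R_k$ divided by
$|k-\sigma|$. Since $|k-\sigma|\ge1/2$, the norm of $\rme^{k(t-T)}$ is at most
$\rme^{-\sigma T}$ for $k>\sigma$, and
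\[
\frac{2}{|k-\sigma|}\le4,\qquad \frac{|2k+2|}{|k-\sigma|}\le4\sigma+6 .
\]
For $k\le m-1$, both $y_k$ and the integral term are square integrable with the
weight $\rme^{-2(\sigma-1)t}$, while $\rme^{kt}$ is not. Hence $b_k=0$ for these
$k$. We put $b=b_m$ and sum over $k$. Parseval's identity gives
\[
\|v-b\,\zeta^m\|_{\sigma,T}\le\rme^{-\sigma T}\left([v](T)+[E](T)\right)
+4\|F\|_{\sigma,T}+(4\sigma+7)\|E\|_{\sigma,T}.
\]
As $v$ and $E$ are bounded, \eqref{weighted} follows from \eqref{data}.

The hypothesis of the claim holds for $m=0$, because $v$ is bounded. If it holds
for some $m$ and the corresponding $b$ is zero, then by \eqref{weighted} it holds
for $m+1$. So either $b=0$ for every $m$, or there is a first $m$ with $b\ne0$.

\medskip\noindent\textbf{Step III: if $b=0$ for every $m$, then $w\equiv0$.}
In this case all the norms $\|v\|_{\sigma,T}$ are finite. For every sufficiently
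negative $T$ we can choose $\sigma=m+1/2$ with
$1/4\le C_1\sigma\rme^T\le1/2$. Since
$\|v\|_{\sigma-1,T}\le\rme^T\|v\|_{\sigma,T}$, \eqref{weighted} gives
$\|v\|_{\sigma,T}\le2C_1\rme^{-\sigma T}$. Therefore
\[
\int_{-\infty}^{T-1}[v]^2\,dt\le\rme^{2\sigma(T-1)}\|v\|^2_{\sigma,T}
\le4C_1^2\rme^{-2\sigma}\le4C_1^2\exp\left(-\rme^{-T}/(2C_1)\right).
\]
Let $Y$ be the column vector with entries $q\circ f$ and $\overline W\circ f$. By
\eqref{closed}, we have $\int_{B_s^+}|Y|^2\le C\rme^{-c/s}$ for small $s$.

The function $Y$ is H\"older continuous of exponent $1/2$ in $\overline{B^+}$.
Thus $|Y|\ge|Y(\zeta)|/2$ at the points of $B^+$ whose distance from $\zeta$ is at
most $\min\{|\zeta|,c|Y(\zeta)|^2\}$. Integrating over this set, we obtain, with
new constants,
\begin{equation}\label{flat}
|Y(\zeta)|\le C\rme^{-c/|\zeta|}\qquad\text{in }\overline{B^+}\text{ near }0 .
\end{equation}

We now use the similarity principle in its matrix form, see \cite{FHS}, and recall
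the short argument. By \eqref{system}, $|\dbar Y|\le C|Y|$ in $B^+$. Hence
$\dbar Y=\Lambda Y$, where $\Lambda=(\dbar Y)Y^*/|Y|^2$ at the points of $B^+$
with $Y\ne0$, and $\Lambda=0$ elsewhere in the plane. The matrix $\Lambda$ is
bounded. For small $s$, the contraction principle gives a continuous matrix
function $M$ on $\overline{B_s}$, with $|M-I|\le1/2$, such that
\[
M(\zeta)=I-\frac1\pi\int_{B_s}\frac{M(\xi)\Lambda(\xi)}{\zeta-\xi}\,dA(\xi).
\]
Then $\dbar M=-M\Lambda$. So $MY$ is holomorphic in $B_s^+$, and it is continuous
in $\overline{B_s^+}$.

If a bounded holomorphic function in a disc is not identically zero, the logarithm
of the modulus of its boundary values is integrable \cite[Theorem~2.2]{Dur}. By a
conformal map, the same holds on compact parts of the diameter of a half disc. On
the other hand, by \eqref{flat}, the logarithm of the modulus of each component of
$MY$ is at most $C-c/|\zeta|$ on the diameter near $0$. Hence $MY\equiv0$. So $w$
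vanishes on an open set and, by analyticity, in all of $Q$.

\medskip\noindent\textbf{Step IV: the leading term.}
Let $m$ be the first index with $b\ne0$. Put $n=m+1$ and write
$b=-\kappa n\bar a$. If $\|\phi\|_{m+1/2,T_0}<\infty$, then
$\|\phi(s\,\cdot)\|_{L^2(B_4)}=O(s^{m+1/2})$ as $s\to0$. By \eqref{weighted} and
\eqref{data} this applies to $v-b\zeta^m$ and to $E$. Therefore, in $L^2(B_4)$,
\[
s^{-m}v(s\zeta)\to-\kappa n\bar a\,\zeta^m,\qquad s^{-m}E(s\zeta)\to0 .
\]
Reading the first limit in the lower half disc, we find that, in $L^2(B_4^+)$,
\[
s^{-m}g(s\zeta)\to\kappa na\,\zeta^m,\qquad s^{-m}q(f(s\zeta))\to na\,\zeta^m .
\]
Let $X_s(\zeta)=s^{-n}X(s\zeta)$. By the definition of $v$ in the upper half disc
and by \eqref{pulled}, we have, again in $L^2(B_4^+)$,
\[
\partial X_s\to-\kappa n\bar a\,\zeta^m,\qquad
\dbar X_s\to\kappa n\bar a\,\bar\zeta^{\,m}.
\]
As $X_s$ vanishes on the diameter, the Poincar\'e inequality gives
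$X_s\to\kappa\bar a(\bar\zeta^{\,n}-\zeta^n)$ in $L^2(B_4^+)$. Moreover,
$s^{-1}\delta(f(s\zeta))\to\bar\zeta-\zeta$ uniformly. From
$W=\bar\chi-\bar\delta\,\bar q$ we conclude that
\[
W_s(\zeta):=s^{-n}W(f(s\zeta))\to
\kappa a(\zeta^n-\bar\zeta^{\,n})-n\bar a(\zeta-\bar\zeta)\bar\zeta^{\,n-1}
=P_{n,a}(\zeta)\quad\text{in }L^2(B_4^+).
\]

The field $x\mapsto s^{-n}w(sx)$ solves \eqref{Navier}, with frequency $s\omega$,
above the graph of $x_1\mapsto s^{-1}h(sx_1)$, and it vanishes on that graph. The
maps $s^{-1}f(s\,\cdot)$ tend to the identity in $C^{1,1/2}(\overline{B_4^+})$, so
this field is bounded in $L^2$ on the part of $B_3$ above the graph. By the
Schauder estimate, $W_s$ is bounded in $C^{1,1/2}(\overline{B_2^+})$. It therefore
converges to $P_{n,a}$ in $C^1(\overline{B_2^+})$.

Taking $|\zeta|=1$, we obtain \eqref{expansion} for $W\circ f$ in the variable
$\zeta$. Since $f^{-1}(z)=z+o(|z|)$ and $(f^{-1})'(z)\to1$ as $z\to0$,
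\eqref{expansion} holds for $W$ as well. \qed

\end{document}
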